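\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bg}{\mathbf g}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\CT}{CT}
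\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Serre relations for sheafified elliptic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Zhao attached a sheafified elliptic quantum group to each symmetric Kac--Moody Lie algebra, and verified quadratic relations among its Drinfeld currents. We give a complete set of relations for its positive part. Over the full space of deformation parameters, torsion points included, the divided power form is flat and is presented by explicit determinantal Serre relations. On the one-parameter Kac--Moody line, all relations follow from those in two colors.

The trigonometric version of the presentation holds over the integers. The rational version shows that the positive half of the Yangian of every simply-laced Kac--Moody algebra is free over $\C[\hbar]$ and is isomorphic to the spherical shuffle algebra.
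\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Felder \cite{Fe} defined elliptic quantum groups by dynamical $R$-matrices. Gautam and Toledano Laredo \cite{GTL} studied their representations through commutation relations of Drinfeld currents. Yang and Zhao \cite{YZ} constructed an algebra containing these currents for every symmetric Kac--Moody Lie algebra. It is the double of a sheaf $\SH^{\sph}$ of shuffle algebras on the colored Hilbert scheme of an elliptic curve. They proved that the currents satisfy the expected relations (EQ1)--(EQ5), see \cite[Theorem~7.1]{YZ}.

These relations do not define the algebra. Only (EQ4) concerns the positive part alone, and it is quadratic. In this paper we find the missing relations and prove that there are no others. The difficulty lies at the special parameters: $\hbar=0$, torsion values of $\hbar$, and resonances among the weights of the arrows.

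\subsection{The Serre presentation}
Let $E$ be a complex elliptic curve. Let $Q=(I,H)$ be a finite quiver without edge loops, with $m_{ij}$ arrows joining $i$ and $j$, and let $\overline Q=(I,\overline H)$ be its double. The parameter space is $B=E\times E^H$, with coordinates $\hbar$ and $t_h$. The reversed arrow $h^*$ has weight $t_{h^*}=\hbar-t_h$.

The elliptic shuffle algebra $\SH$ consists of the structure sheaves $\SH_v$ of $E^{(v)}\times B$, for $v\in\N^I$. The subalgebra $\SH^{\sph}$ is generated by the $\SH_{e_i}$. Its \emph{divided power form} $\SH^{\dv}$ is generated by all the $\SH_{ne_i}$. The \emph{one-color relations} say that for fixed $i$ the $\SH_{ne_i}$ multiply by the shuffle formula. In Definition~\ref{def:serre} we introduce \emph{Serre relations} of degree $re_i+se_j$. They come from expanding the identity
\[
\det\big(g_k(x_a)-g_k(x_a+\hbar)\big)_{1\le k,a\le r}=0,\qquad g_1=1 .
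\]

Call a morphism $B'\to B$ from a smooth irreducible variety \emph{admissible} if no positive multiple of $\hbar$, and no total weight of an oriented cycle of $\overline Q$, vanishes identically on $B'$. Examples are $B$ itself and the $(t_1,t_2)$-family of \cite[Remark~3.2(1)]{YZ}.

\begin{thm}[\S\ref{sec:elliptic}]\label{thm:A}
The algebra $\SH^{\dv}$ is flat over $B$. It is presented by the generators $\SH_{ne_i}$, the one-color relations and the Serre relations. The same holds over every admissible $B'$.
\end{thm}

No point of $B$ or $B'$ is excluded in this statement.

\subsection{The spherical subalgebra}
Away from the nonzero torsion values of $\hbar$, relations in finitely many degrees suffice.

\begin{thm}[\S\ref{sec:elliptic} and Proposition~\ref{prop:sharp}]\label{thm:B}
Let $B'$ be admissible. Over a point of $B'$ at which $\hbar$ is zero or of infinite order, $\SH^{\sph}=\SH^{\dv}$. There it is presented by the generators $\SH_{e_i}$, the relations of degree $2e_i$, and the Serre relations of degree $re_i+e_j$ with $1\le r\le m_{ij}+1$.

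Each of these values of $r$ is needed. The condition on $\hbar$ cannot be dropped: in type $A_3$, with $\hbar$ of order two, $\SH^{\sph}$ has a relation which does not follow from the relations in two colors.
\end{thm}

\subsection{The Kac--Moody line}
The relations (EQ1)--(EQ5) hold on the curve $L=E\to B$ of \cite[Remark~3.2(2)]{YZ}. It has a coordinate $t$ with $\hbar=2t$, and the $m=m_{ij}$ arrows of $\overline Q$ from $i$ to $j$ have weights $mt,(m-2)t,\dots,(2-m)t$. If all $m_{ij}\le1$, then $L$ is admissible and the two theorems above apply. With multiple edges $L$ is not admissible, and further relations appear.

\begin{thm}[\S\ref{sec:elliptic}]\label{thm:C}
For every $Q$, the relations of $\SH^{\dv}$ over $L$ are generated by those involving at most two colors. The same holds for $\SH^{\sph}$ wherever $\hbar$ is zero or of infinite order.
\end{thm}

We leave two questions open. For $m_{ij}\ge2$ we do not list the two-color relations on $L$. At nonzero torsion values of $\hbar$ we present $\SH^{\dv}$, but not its subalgebra $\SH^{\sph}$.

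\subsection{Yangians and quantum loop algebras}
Theorems~\ref{thm:A}--\ref{thm:C} also hold for the additive group in place of $E$. For the multiplicative group, the flatness and the presentation in Theorem~\ref{thm:A} hold over $\Z[q^{\pm1},t_h^{\pm1}]$, by Theorem~\ref{thm:trig}. The additive case proves, in all simply-laced types, the shuffle description of the positive half of the Yangian conjectured in \cite{YZ1}.

\begin{thm}[\S\ref{subsec:yangian}]\label{thm:D}
Let $\mathfrak g$ be any simply-laced Kac--Moody algebra. The algebra $\mathbf Y_\hbar^+(\mathfrak g)$ given by Drinfeld's generators and relations is isomorphic over $\C[\hbar]$ to the rational spherical shuffle algebra. In particular, it is a free $\C[\hbar]$-module.
\end{thm}

\subsection{Earlier work and the method}
Elliptic Serre relations were proposed in \cite[Appendix~A]{GTL}. The closest completeness results concern trigonometric algebras over a field of characteristic zero. Negu\c t \cite{N1} and Negu\c t--Sala--Schiffmann \cite{NSS} treat generic parameters, and parameters with $|q|<|t_h|<1$. Negu\c t \cite{N2} treats the Kac--Moody line when $q$ is not a root of unity. We use his theorem for Theorem~\ref{thm:C}, and nowhere else. These results exclude $q=1$ and the roots of unity.

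Beyond finite type, Theorem~\ref{thm:D} was proved for affine algebras in \cite{GRW,YZ2}; we know of no earlier proof in indefinite type. The Lie algebra which appears at $\hbar=0$ is also used in the study of quiver varieties in \cite{HMSW}. A multi-parameter Yangian with quadratic, cubic and Serre relations is defined in \cite{DPSSV}, and its half is identified with the nilpotent cohomological Hall algebra in affine type. By Theorem~\ref{thm:B}, the unlocalized shuffle algebra needs relations in the intermediate degrees as well once some $m_{ij}\ge3$.

We first prove that the trigonometric algebra defined by the relations is flat. To do so, we show that enough linear functionals on each of its fibers lift to the whole parameter ring. The use of duality for PBW theorems follows Enriquez \cite{En}. The filtration of the dual by specializations goes back to Feigin--Stoyanovsky \cite{FS}, and Lemma~\ref{lem:split} is a form of Negu\c t's slope factorization \cite{N3}. Up to normalization, the dual is the integral shuffle algebra of Jindal--Negu\c t \cite{JN1,JN2}; see also Muthiah--Weekes \cite{MW}. The generators $g\Omega$, the factors $w_{\sigma\tau}$ and the triangularity in \S\ref{subsec:column} are found in \cite{JN1,JN2}. Our main new step is to derive the divisibility by $w_{\sigma\tau}$ from the Serre relations on every fiber. We then pass to the elliptic curve by completing at each point, in the spirit of \cite{GTL2}.

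\section{The shuffle algebra and its Serre relations}\label{sec:serre}

In this section $\G$ is a complex elliptic curve, the additive group over $\C$, or the multiplicative group over $\Z$. We write the group law additively and put $B=\G\times\G^H$.

\subsection{Reminder on the shuffle algebra}
For $v\in\N^I$ take $v^i$ variables of color $i$, permuted by the group $\mathfrak S_v$ of order $v!$. For variables $x,y$ of colors $i,j$, let $\fac(x|y)$ be a local equation of the divisor
\[
[y=x+\hbar]-[y=x]\quad\text{if }i=j,\qquad\qquad \sum_{h\in\overline H,\ h:i\to j}[x=y+t_h]\quad\text{if }i\ne j .
\]
For disjoint sets of variables, $\fac(A|A')$ is a local equation of the sum of these divisors over $x\in A$ and $y\in A'$. We choose it symmetric in $A$ and in $A'$. It is a local generator of the line bundle which twists the monoidal structure in \cite[\S3]{YZ}. The product of $\SH=\bigoplus_v\cO_{\G^{(v)}\times B}$ is
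\[
f*g=\sum_{A\sqcup A'}f(A)\,g(A')\fac(A|A').
\]
The sign in the shuffle formula of \cite{YZ} is absorbed in the choice of $\fac$.

A \emph{word} is an ordered partition $\pi=(A_1|\cdots|A_l)$ of the variables into nonempty \emph{blocks}, each of one color. Put $\fac_\pi=\prod_{k<k'}\fac(A_k|A_{k'})$. Let $T_v$ be the coherent sheaf on $\G^{(v)}\times B$ of $\mathfrak S_v$-equivariant families $(f_\pi)$ of rational functions with $f_\pi/\fac_\pi$ regular. We multiply families by concatenating the words and multiplying the functions, with the extra factor $\fac(A|A')$. Then $T$ is the tensor algebra on the $\SH_{ne_i}$, $n\ge1$, and the product map is
\[
\Upsilon:T\to\SH,\qquad \Upsilon(f)=\sum_\pi f_\pi .
\]
Its image is $\SH^{\dv}$. The words whose blocks are singletons give a subalgebra $T^{\sph}$, with image $\SH^{\sph}$. The same definitions apply over any base mapping to $B$.

A \emph{relation} is a local section of $\ker\Upsilon$. Ideals generated by relations are two-sided and are $\cO$-submodules.

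\subsection{The Serre relations}
Fix $i\ne j$ and $r,s\ge1$. Take variables $x_1,\dots,x_r$ of color $i$ and $y=(y_1,\dots,y_s)$ of color $j$. Consider the relative divisor
\[
D=\sum_{b=1}^s\ \sum_{h\in\overline H,\ h:i\to j}[y_b+t_h]
\]
on $\G$ over $\G^{(s)}\times B$. The divisor of $\fac(x_a|y)$ is $[x_a\in D]$, and that of $\fac(y|x_a)$ is $[x_a+\hbar\in D]$. For a set $S$ of $x$-variables, let $x^S_a=x_a+\hbar$ if $x_a\in S$, and $x^S_a=x_a$ otherwise.

\begin{definition}\label{def:serre}
Let $g_1=1$, and let $g_2,\dots,g_r$ be local sections of $\cO(D)$ defined near all $x_a$ and $x_a+\hbar$. Let $\kappa$ be a rational function, antisymmetric in $x$ and symmetric in $y$, such that locally
\begin{equation}\label{eq:kappa}
\operatorname{div}\kappa\ \ge\ \sum_a\big([x_a\in D]+[x_a+\hbar\in D]\big)-\sum_{a<b}[x_a=x_b].
\end{equation}
The associated \emph{Serre relation} is the family whose only nonzero members are
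\begin{equation}\label{eq:serre}
f_{(S|y|S^c)}=(-1)^{|S|}\,\kappa\,\det\big(g_k(x^S_a)\big)_{k,a}.
\end{equation}
Empty blocks are omitted.
\end{definition}

The determinant has at most simple poles along $[x^S_a\in D]$, and it vanishes along $[x^S_a=x^S_b]$. Hence \eqref{eq:serre} is a section of $T$. Its image under $\Upsilon$ is $\kappa\det(g_k(x_a)-g_k(x_a+\hbar))=0$. The case $r=s=1$ is the quadratic relation. For $r>m_{ij}s$ one obtains analogues of Lusztig's higher order Serre relations \cite[Chapter~7]{Lu}.

Let $M_{r,s}\subset T_{re_i+se_j}$ consist of the families supported on the words $(S|y|S^c)$.

\begin{lemma}\label{lem:M}
Over $B$, every relation in $M_{r,s}$ is, modulo one-color relations, a sum of left multiples of Serre relations of degrees $ae_i+se_j$ with $a\le r$. The sheaf $\Upsilon(M_{r,s})$ is flat over $B$.
\end{lemma}

\begin{proof}
Write $f_S=f_{(S|y|S^c)}$. Let $M^a$ consist of the families with $f_S=0$ for $|S^c|>a$. For $f\in M^a$ and $|S^c|=a$, write
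\[
f_S=\fac(S|y\cup S^c)\,\kappa\,G ,
\]
where $\kappa$ satisfies \eqref{eq:kappa} with equality in the variables $S^c$. Then $G$ is regular and symmetric in $S$, is a section of $\bigwedge^a\cO(D)$ in $S^c$, and is otherwise arbitrary. Let $\pol(f)$ be its image in $\cO\boxtimes\bigwedge^a(\cO(D)/\cO)$. This sheaf is finite locally free over $\G^{(r-a)}\times\G^{(s)}\times B$.

Suppose $\pol(f)=0$. Then $G$ is a combination of terms $g_1\wedge\dots\wedge g_a$ with $g_1$ regular. The identity
\[
g_1\wedge\dots\wedge g_a=\Big(\sum_{x\in S^c}g_1(x)\Big)\,1\wedge g_2\wedge\dots\wedge g_a-\sum_{k\ge2}1\wedge g_2\wedge\dots\wedge g_1g_k\wedge\dots\wedge g_a
\]
reduces us to $g_1=1$. So $f$ is congruent modulo $M^{a-1}$ to a sum of left multiples of Serre relations, with adjacent blocks of color $i$ merged.

Conversely, suppose $\Upsilon(f)\in\Upsilon(M^{a-1})$. After subtracting a section of $M^{a-1}$, we may assume $\Upsilon(f)=0$. Over the generic point, $D$ consists of distinct points, no two of which differ by $\hbar$. Set the variables in $S^c$ equal to $a$ distinct points of $D$, and keep $S$ generic. Every other $S'$ with $|S'^c|\le a$ contains one of the specialized variables, so $f_{S'}$ vanishes. Therefore $f_S$ vanishes too. Its value is a nonzero multiple of the iterated residue of $G$. Thus $\pol(f)$ vanishes generically, and hence everywhere.

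Descending induction on $a$ proves the first claim. Moreover, $\pol$ locally identifies $\Upsilon(M^a)/\Upsilon(M^{a-1})$ with a sheaf flat over $B$. This proves the second claim.
\end{proof}

\section{The trigonometric algebra and its dual}\label{sec:dual}

In this section and the next, $\G$ is the multiplicative group and we work with global sections. Write $q$ for $\hbar$ and $[n]=1+q+\dots+q^{n-1}$.

\subsection{Three cases}
For variables $x,y$ of the same color, put $\fac(x|y)=(1-qx/y)/(1-x/y)$. We treat three quotients $Y$ of $T$ together. Below, $x$ and $y$ have colors $i\ne j$.
\begin{itemize}
\item[(U)] The ground ring is $R=\Z[q^{\pm1},t_h^{\pm1}]$, and
\[
\fac(x|y)=\prod_{h\in H,\ h:i\to j}\Big(1-\frac{t_hy}{x}\Big)\prod_{h\in H,\ h:j\to i}\Big(1-\frac{t_hx}{qy}\Big).
\]
Thus $\fac(y|x)=\fac(qx|y)$. We impose the one-color relations and the Serre relations.
\item[(U$'$)] As in (U), but all $[n]$ are inverted in $R$, and we impose the Serre relations only for $s=1$.
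\item[(K)] The ground ring is $R=\C[u^{\pm1}]$, with $q=u^2$. Order $I$. For $i<j$ and $m=m_{ij}>0$, put
\[
\fac(x|y)=1-u^my/x,\qquad \fac(y|x)=1-u^{-m}y/x .
\]
For $m_{ij}=0$ both are $1$. We impose all relations in at most two colors.
\end{itemize}
Case (K) is the Kac--Moody line, with the common factors of $\fac(x|y)$ and $\fac(y|x)$ removed. This divides all $f_\pi$ of a given degree by the same function, so it does not change the relations.

Let $V=\bigoplus_v\Lambda_v$ be the shuffle algebra, where $\Lambda_v$ is the ring of symmetric Laurent polynomials over $R$. All our algebras are graded by the dimension vector $v$ and the total degree $d\in\Z$. Each $Y_v$ is a finitely generated $\Lambda_v$-module. A subscript $\kk$ denotes base change to an $R$-algebra $\kk$.

\subsection{The coproduct}
For a splitting $A\sqcup A'$ of the variables, and words $\pi'$ on $A$ and $\pi''$ on $A'$, put
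\[
(\Delta f)_{\pi',\pi''}=\frac1{\fac(A|A')}\sum_{\pi|_A=\pi',\ \pi|_{A'}=\pi''}f_\pi .
\]
We expand this with the variables in $A$ small. So $\Delta f$ is a series of homogeneous elements of $T\otimes T$, and the degrees of the right factors are bounded above. The formula shows that $\Delta$ is coassociative and that it lifts the coproduct $f\mapsto f/\fac(A|A')$ of $V$. Writing $\Delta a=\sum a'\otimes a''$, it also gives
\begin{equation}\label{eq:mackey}
\Delta(ab)=\sum\gamma\cdot(a'b'\otimes a''b''),\qquad \gamma=\frac{\fac(b'|a'')}{\fac(a''|b')} .
\end{equation}
Here $\gamma$ is a power series in the ratios of variables of $b'$ to variables of $a''$, and it acts before the multiplication. It can only move degree from $a''$ to $b'$.

The coproduct descends to $Y$. Indeed, it maps $M_{r,s}$ to tensor products of modules $M_{r',s'}$ and of one-color parts of $T$. The images of these modules in $V$ are flat by Lemma~\ref{lem:M}, so the tensor product of two such images embeds in $V\otimes V$. Hence the coproduct of a defining relation vanishes in $Y\otimes Y$. In case (K) the same argument applies, because submodules of $V$ are flat over the principal ideal domain $R$.

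\subsection{Restricted functionals}
Fix $\mu\in\Z$. The \emph{height} of an element of degree $(v,d)$ is $d-\mu|v|$. Let $J_\mu$ be the left ideal generated by the homogeneous elements of positive height. Let $J'_\mu$ be the right ideal generated by those with $v\ne0$ and height $\le0$.

Let $Y_-$ consist of the elements whose coproduct has no right factor of positive height. Let $Y_+$ consist of those whose coproduct has no left factor with $v\ne0$ and height $\le0$. By \eqref{eq:mackey}, both are subalgebras. We use the same notation after base change.

\begin{lemma}\label{lem:split}
Let $\kk$ be a field, or a principal ideal domain over which $Y_\kk$ is torsion-free. The product $Y_-\otimes Y_+\to Y_\kk$ is bijective, and
\[
Y_\kk=Y_-\oplus J_\mu=Y_+\oplus J'_\mu .
\]
\end{lemma}

\begin{proof}
Order the components of a coproduct by the height of the right factor. Break ties in favor of a right factor with fewer variables. For homogeneous $a\in Y_-$ and $b\in Y_+$, formula \eqref{eq:mackey} shows that the top component of $\Delta(ab)$ is $a\otimes b$. So the product is injective.

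The top component of any $\Delta y$ lies in $Y_-\otimes Y_+$. Otherwise we could split off a piece of positive height from the right of its left factor, or a nontrivial piece of height $\le0$ from the left of its right factor. By coassociativity, either would give a higher component of $\Delta y$. (Over a principal ideal domain we use here that $Y_\kk$ and $Y_\kk/Y_\pm$ are flat.) Now subtract from $y$ the product of its top component, and repeat. The process stops, because a nonzero $y$ has the component $y\otimes1$. So the product is surjective.

Let $Y_+^\circ$ be the part of $Y_+$ with $v\ne0$. Then $Y_-Y_+^\circ$ is a left ideal contained in $J_\mu$. It contains every element of positive height, since $Y_-$ has none. Hence it equals $J_\mu$. The argument for $J'_\mu$ is the same.
\end{proof}

A linear functional on a homogeneous component of $Y_\kk$ is \emph{restricted} if it vanishes on $J_\mu$ for some $\mu$. By \eqref{eq:mackey}, a product $\varphi\varphi'=(\varphi\otimes\varphi')\Delta$ of restricted functionals is restricted. A product of functionals with $|v|=1$ is called \emph{elementary}. It computes a coefficient in the expansion of $\Upsilon(f)/\prod_{a<b}\fac(z_a|z_b)$. Thus the elementary functionals factor through $V_\kk$, and they separate its points.

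\begin{corollary}\label{cor:sep}
Let $\kk$ be a field.
\begin{enumerate}
\item The restricted functionals separate the points of $Y_\kk$.
\item If $Y_\kk\to V_\kk$ is injective, they are spanned by the elementary ones.
\end{enumerate}
\end{corollary}

\begin{proof}
A given element lies in $Y_-$ for $\mu\gg0$. This proves (1).

In (2), the exponents in an element of $Y_-$ of given dimension vector are bounded above, and those in an element of $Y_+$ are bounded below. So the homogeneous components of $Y_\pm$ are finite-dimensional. Let $\varphi$ be restricted of degree $(v,d)$, and take $\mu$ with $d\le\mu|v|$. After subtracting elementary functionals, we may assume that $\varphi$ vanishes on $Y_-$.

Extend functionals $\psi$ on $Y_-$ and $\psi'$ on $Y_+$ by zero on $J_\mu$ and $J'_\mu$. Both are restricted, since in a fixed degree $J_\nu\subset J'_\mu$ for $\nu\gg0$. By \eqref{eq:mackey}, $(\psi\psi')(ab)=\psi(a)\psi'(b)$ for $a\in Y_-$ and $b\in Y_+$. Now $\varphi$ vanishes on almost all homogeneous summands of $Y_-\otimes Y_+$. So it is a finite sum of products $\psi\psi'$ in which both dimension vectors are nonzero. We conclude by induction on $|v|$.
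\end{proof}

Let $\widehat Y$ be the completion of $Y$, in each degree $(v,d)$, with respect to the $J_\mu$. The product and the action of $\Lambda_v$ extend to it by continuity.

\subsection{Strings}
Write $\fac=\fac^0\fac^1$, where $\fac^0$ collects the pairs of equal color. Let $V^0$ be the shuffle algebra defined by $\fac^0$. Put
\[
W=\prod(1-z_a/z_b),\qquad \Omega=\prod(1-qz_a/z_b),\qquad \Xi=\prod\fac(z_a|z_b).
\]
The first two products run over the ordered pairs of distinct variables of equal color, and the last over the ordered pairs of different colors. For $|q|<1$, let $\langle f,c\rangle$ be the mean value of $fc\,W/(v!\,\Omega)$ on the unit torus. Unfolding the symmetrization gives
\begin{equation}\label{eq:adj}
\langle f*g,c\rangle=\big\langle f(A)\otimes g(A'),\ c/\fac^0(A'|A)\big\rangle\qquad\text{in }V^0,
\end{equation}
where the quotient is expanded with $A'$ small.

For one color and $\alpha=(\alpha_1\le\dots\le\alpha_n)\in\Z^n$, let $P_\alpha$ be the Hall--Littlewood Laurent polynomial with parameter $q$. It is the product of the blocks $(z_1\cdots z_k)^p$, where $p$ runs increasingly over the values of $\alpha$ and $k$ is the multiplicity of $p$. We use the following classical facts \cite[III.1--2, VI.9]{Mac}.
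\begin{itemize}
\item The $P_\alpha$ form a basis of the symmetric Laurent polynomials over $\Z[q^{\pm1}]$.
\item The product $P^*_\alpha=z^{\alpha_1}*\dots*z^{\alpha_n}$ equals $P_\alpha$ times the $q$-factorials of the multiplicities.
\item $\langle P_\alpha,P^*_\beta\rangle$ is $1$ if $\beta=(-\alpha_n,\dots,-\alpha_1)$, and is $0$ otherwise.
\end{itemize}
For several colors we take products. Let $\cD$ be the $R$-span of the $P^*_\beta$. By \eqref{eq:adj}, pairing with $P^*_\beta$ is an elementary functional. Conversely, almost all $P_\alpha$ of a given degree lie in $J_\mu$. So the restricted functionals on $V^0_\kk$ span $\cD_\kk=\cD\otimes_R\kk$. If all $[n]$ are invertible in $\kk$, then $\cD_\kk$ is the space of all symmetric Laurent polynomials.

A \emph{string} $\sigma$ of length $r=r(\sigma)$ is a sequence $x_\sigma,qx_\sigma,\dots,q^{r-1}x_\sigma$ of values for variables of one color. We view a multipartition $\lambda$ of $v$ as a collection of strings. Let $\Lambda_\lambda$ be the ring of Laurent polynomials in the $x_\sigma$ which are symmetric in the strings of equal color and length. Define
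\[
\spe_\lambda(c)=\frac{c(\text{strings of }\lambda)}{\prod_\sigma[r(\sigma)]!}\qquad(c\in\cD).
\]
We fix a total order on multipartitions which refines dominance. Define the current
\begin{equation}\label{eq:current}
X_r(x)=\sum_{\alpha_1\le\dots\le\alpha_r}P_\alpha\prod_{a=1}^r(q^{a-1}x)^{-\alpha_a},
\end{equation}
whose coefficients lie in the completed one-color algebra. Put $X_\sigma=X_{r(\sigma)}(x_\sigma)$, in the color of $\sigma$.

On a single string only one term of the shuffle product $P^*_\beta$ survives, namely the one in which the string occurs in reverse order. Its shuffle factor is $[r]!$. It follows that $\langle X_r(x),c\rangle=\spe_{(r)}(c)$. In particular,
\begin{equation}\label{eq:eigen}
f\cdot X_r(x)=f(x,qx,\dots,q^{r-1}x)\,X_r(x)\qquad\text{for symmetric }f .
\end{equation}
By \eqref{eq:adj}, if $\lambda$ consists of $\sigma_1,\dots,\sigma_l$ in any order, then
\begin{equation}\label{eq:sp0}
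\spe_\lambda(c)=\langle X_{\sigma_1}*\dots*X_{\sigma_l},c\rangle\prod_{k<k'}\fac^0(\sigma_{k'}|\sigma_k),
\end{equation}
expanded with the later strings small. Hence $\spe_\lambda(c)$ has coefficients in $R$, and $\spe_\lambda$ is defined on every $\cD_\kk$.

\subsection{The function of a functional}
For $f\in V^0_v$, let $\iota(f)\in Y_v$ be the function $f\,\Xi$ placed on the word with one block of each color, in a fixed order.

In $Y$, two adjacent blocks $A,A'$ of different colors may be exchanged whenever the coefficient $f_\pi/\fac_\pi$ is divisible by $\fac(A'|A)$. In case (U) this follows from Lemma~\ref{lem:M}, and in case (K) from the definition. In case (U$'$) we write one block as a combination of products of singletons, and move these one at a time. Exchanging and merging blocks now gives, for one-color $f_1,\dots,f_l$,
\begin{equation}\label{eq:iota}
\iota(f_1*\dots*f_l)=\Pi\cdot(f_1\cdots f_l),\qquad \Pi=\prod_{k<k'}\fac^1(A_{k'}|A_k).
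\end{equation}
The product on the left is taken in $V^0$, and $\Pi$ acts before the multiplication in $Y$.

Let $\varphi$ be a restricted functional on $Y_\kk$. Multiplication by $\Pi$ changes degrees by a bounded amount, so $\varphi\circ\iota$ is restricted. Denote it by $c_\varphi\in\cD_\kk$.

\begin{lemma}\label{lem:c}
\begin{enumerate}
\item The values of $\varphi$ on the image of $Y$ are $R$-linear combinations of the values of $c_\varphi$ on $V^0$. In particular, $c_\varphi$ determines $\varphi$.
\item If $\lambda$ consists of $\sigma_1,\dots,\sigma_l$ in any order, then
\[
\spe_\lambda(c_\varphi)=\varphi(X_{\sigma_1}\cdots X_{\sigma_l})\prod_{k<k'}\fac(\sigma_{k'}|\sigma_k).
\]
\item If $\kk=R$, or if all $[n]$ are invertible in $\kk$, then $c_{\varphi\varphi'}=c_{\varphi'}*c_\varphi$ in $V_\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a unit, $\Pi=1-\epsilon$, where each term of $\epsilon$ raises the degree of some final segment of blocks and lowers the degree of none. So $\varphi$ kills $\epsilon^n\cdot(f_1\cdots f_l)$ for $n\gg0$. Since $1-\epsilon^n$ is a multiple of $\Pi$, claim (1) follows from \eqref{eq:iota}.

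Claim (2) follows from \eqref{eq:eigen}, \eqref{eq:sp0} and \eqref{eq:iota} by continuity. Finally,
\[
\Delta\iota(f)=(\iota\otimes\iota)\big(f\,\fac^1(A'|A)/\fac^0(A|A')\big).
\]
Together with \eqref{eq:adj} and the symmetry of the pairing, this gives (3).
\end{proof}

\section{Flatness in the trigonometric case}\label{sec:flat}

\begin{theorem}\label{thm:trig}
In each of the three cases, $Y$ is flat over $R$ and $\Upsilon:Y\to V$ is injective. In cases \textup{(U)} and \textup{(U$'$)}, the map $Y_\kk\to V_\kk$ is injective for every domain $\kk$ in which $q$ is not a root of unity and no oriented cycle of $\overline Q$ has weight $1$.
\end{theorem}

For strings $\sigma,\tau$ of different colors we define a common factor $w_{\sigma\tau}$ of $\fac(\sigma|\tau)$ and $\fac(\tau|\sigma)$. In cases (U) and (U$'$), put
\begin{equation}\label{eq:w}
w_{\sigma\tau}=\prod_{a=1}^{r(\sigma)-1}\fac(q^ax_\sigma|\tau)\qquad\text{when }r(\sigma)\ge r(\tau).
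\end{equation}
For equal lengths the two possible definitions agree, by \eqref{eq:wcolumn} below. In case (K), let $w_{\sigma\tau}$ be the greatest common divisor. Let $w_\lambda$ be the product of the $w_{\sigma\tau}$ over all such unordered pairs in $\lambda$.

The proof of Theorem~\ref{thm:trig} rests on two propositions. The first bounds the restricted dual from above, and the second from below.

\begin{prop}\label{prop:string}
For strings $\sigma,\tau$ of different colors, we have in $\widehat Y$
\begin{equation}\label{eq:string}
\frac{\fac(\tau|\sigma)}{w_{\sigma\tau}}\,X_\sigma X_\tau=\frac{\fac(\sigma|\tau)}{w_{\sigma\tau}}\,X_\tau X_\sigma .
\end{equation}
\end{prop}

\begin{prop}\label{prop:lift}
There are elements $\varepsilon_\lambda\in\Lambda_\lambda$, independent of the arrows of $Q$, with the following properties. Each is a unit times a product of binomials $x_\sigma-q^nx_\tau$, where $\sigma\ne\tau$ have the same color. For every homogeneous $\xi\in\Lambda_\lambda$ there is an $R$-valued restricted functional $\varphi$ on $Y$ such that
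\[
\spe_\nu(c_\varphi)=0\quad\text{for }\nu>\lambda,\qquad\qquad \spe_\lambda(c_\varphi)=\varepsilon_\lambda w_\lambda\,\xi .
\]
\end{prop}

\subsection{Commutation of strings}
\begin{proof}[Proof of Proposition~\ref{prop:string} in cases \textup{(U)} and \textup{(U$'$)}]
Let $\sigma,\tau$ have colors $i,j$ and lengths $r\ge s$. Let $V_i$ be the one-color algebra of color $i$, and put $p(x)=\fac(x|y_1,\dots,y_s)$. Adjoin a symbol $\eta$ with $\eta x=qx\eta$, and form
\[
\bX=\sum_{n\ge0}X_n(x)\,\eta^n
\]
in the color $i$. By \eqref{eq:current}, $\bX=\bX_-\bX_+$, where $\bX_-$ is the part with all $\alpha_a\le0$ and $\bX_+$ is the part with all $\alpha_a>0$. Both are invertible series in $\eta$, with coefficients in $V_i[[x]]$ and $V_i[[x^{-1}]]$ respectively.

Let $g\in\Lambda_{se_j}$ be homogeneous. Put $\bg=p(x)g$, a Laurent polynomial in $x$ whose coefficients are blocks of color $j$. We claim that
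\begin{equation}\label{eq:commute}
\bX\bg=\bg\bX\qquad\text{in }\widehat Y .
\end{equation}
To prove this, consider
\[
Z=\bX_+\,\bg\,\bX_+^{-1}-\bX_-^{-1}\,\bg\,\bX_- .
\]
Each coefficient of $Z$ is a \emph{finite} sum, and lies in some $M_{n,s}$. We have $\bX\bg-\bg\bX=\bX_-Z\bX_+$. This triple product converges, because in a given degree almost all of its terms have a very negative first factor or a very positive last factor. By Lemma~\ref{lem:M}, it is enough to show that $\Upsilon(Z)=0$.

Treat $y$ as a parameter. Let $\theta,\theta':V_i\to V_i\otimes\Lambda_{se_j}$ be the multiplications by $\prod_ap(z_a)$ and by $\prod_ap(qz_a)$. They are continuous algebra homomorphisms, and $\Upsilon(a\,g\,b)=(\theta(a)*\theta'(b))\,g$. Therefore, in $\widehat V_i\otimes\Lambda_{se_j}$,
\[
\theta(\bX_-)\,\Upsilon(Z)\,\theta'(\bX_+)=\big(\theta(\bX)\,p(x)-p(x)\,\theta'(\bX)\big)\,g .
\]
By \eqref{eq:eigen}, the coefficient of $\eta^n$ in each of the two terms in the bracket is $X_n(x)\prod_{a=0}^np(q^ax)$. So the right side vanishes. Induction on the power of $\eta$, together with the inclusion $V_i\subset\widehat V_i$, gives $\Upsilon(Z)=0$.

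This proves \eqref{eq:commute} in case (U), and for $s=1$ in case (U$'$). In the latter case $g$ is a combination of products of singletons. Then $\bg$ is the same combination of products of the corresponding series for $s=1$, so \eqref{eq:commute} holds for all $s$.

The coefficient of $\eta^r$ in \eqref{eq:commute} reads $X_r(x)\cdot p(q^rx)g=p(x)g\cdot X_r(x)$. By continuity we may take $g=X_\tau$. By \eqref{eq:eigen} and \eqref{eq:w}, the result is \eqref{eq:string}.
\end{proof}

\subsection{Column functionals}\label{subsec:column}
\begin{proof}[Proof of Proposition~\ref{prop:lift} in cases \textup{(U)} and \textup{(U$'$)}]
For homogeneous $g\in\Lambda_v$ and $f\in T_v$, put
\[
\varphi_g(f)=\frac1{v!}\sum_\pi\CT_\pi\big(f_\pi\,g\,W/\Xi\big).
\]
Here $\CT_\pi$ is the constant term of the expansion with the later blocks of $\pi$ small. This functional is restricted. It takes values in $R$, by the Weyl integration formula applied in each block.

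Specialize the parameters to complex numbers with $|t_h|>1$ for all $h\in\overline H$. The only poles of $f_\pi W/\Xi$ are at $z_b=t_hz_a$, with $z_b$ in a later block than $z_a$. So all the expansions converge on the unit torus, and $\varphi_g(f)$ is the mean value of $\Upsilon(f)gW/(v!\,\Xi)$. These parameters form a nonempty open set. Hence $\varphi_g$ kills $\ker\Upsilon$ and is defined on $Y$. By construction, $c_{\varphi_g}=g\Omega$.

Let $\lambda'_k\in\N^I$ count the strings of length at least $k$. Take $g_k\in\Lambda_{\lambda'_k}$ and $\varphi=\varphi_{g_1}\cdots\varphi_{g_l}$. By Lemma~\ref{lem:c}(3),
\begin{equation}\label{eq:column}
c_\varphi=(g_l\Omega)*\dots*(g_1\Omega).
\end{equation}
A term of this product assigns an index $k$ to each variable. On the strings of $\nu$ it vanishes unless the index increases strictly along each string. In that case any $n$ strings of color $i$ contain at most $\sum_k\min(n,\lambda'^{\,i}_k)$ variables, so $\lambda$ dominates $\nu$.

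For $\nu=\lambda$ a single term survives, in which $q^{k-1}x_\sigma$ has index $k$. In it, each string contributes $[r(\sigma)]!$. The pairs of strings of equal color contribute a ratio of products of binomials, which we call $\varepsilon_\lambda$. It is the value of $\spe_\lambda$ when $H=\emptyset$ and all $g_k=1$. So it is a Laurent polynomial, and it has the stated form. Two strings $\sigma=(x_a)$ and $\tau=(y_b)$ of different colors, with $r(\sigma)\ge r(\tau)$, contribute
\begin{equation}\label{eq:wcolumn}
\prod_{a>b}\fac(x_a|y_b)\prod_{a<b}\fac(y_b|x_a)=w_{\sigma\tau},
\end{equation}
since $\fac(y_b|x_a)=\fac(x_{a+1}|y_b)$. Thus
\[
\spe_\lambda(c_\varphi)=\varepsilon_\lambda w_\lambda\prod_kg_k\big(q^{k-1}x_\sigma:\ r(\sigma)\ge k\big).
\]
The last products span $\Lambda_\lambda$. Indeed, the elementary symmetric functions of the $x_\sigma$ of length exactly $k$ are obtained by dividing the generating polynomial for lengths $\ge k$ by that for lengths $\ge k+1$.
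\end{proof}

\begin{lemma}\label{lem:gordon}
Let $\kk$ be a field and $0\ne c\in\cD_\kk$. Then $\spe_\lambda(c)\ne0$ for some $\lambda$. For the largest such $\lambda$, we have $\spe_\lambda(c)\in\varepsilon_\lambda\Lambda_{\lambda,\kk}$.
\end{lemma}

\begin{proof}
The lattice $\cD$ is defined over $\Z[q^{\pm1}]$ and does not depend on the arrows, so we may use \eqref{eq:column} with $H=\emptyset$. The polynomials in $\cD$ form the span $\cD^+$ of the $P^*_\beta$ with $\beta\ge0$. After multiplying by a power of the product of all variables, we may assume $c\in\cD^+_\kk$.

In \eqref{eq:column}, take each $g_k$ to be a polynomial multiple of the symmetric monomial which clears the denominator of $\Omega$. Let $\xi$ run over a homogeneous basis of the polynomials in $\Lambda_\lambda$. For each $\xi$ we obtain an element of $\cD^+$ of degree $\deg\xi+\sum_{i,k}\lambda'^{\,i}_k(\lambda'^{\,i}_k-1)$. It is killed by $\spe_\nu$ for $\nu>\lambda$, and its image under $\spe_\lambda$ is $\varepsilon_\lambda\xi$ times a fixed monomial. These elements are therefore linearly independent in $\cD_\kk$.

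Hall's identity \cite{Ha} states that
\[
\sum_{\lambda\vdash n}\frac{\mathsf t^{\,\sum_k\lambda'_k(\lambda'_k-1)}}{\prod_k(\mathsf t)_{\lambda'_k-\lambda'_{k+1}}}=\frac1{(\mathsf t)_n},\qquad (\mathsf t)_n=(1-\mathsf t)\cdots(1-\mathsf t^n).
\]
So in each degree our elements are as numerous as the $P^*_\beta$ with $\beta\ge0$. They form a basis of $\cD^+_\kk$, and the lemma follows by expanding $c$ in it.
\end{proof}

\subsection{The Kac--Moody case}
Let $F=\C(u)$. We use the following result of Negu\c t \cite[Theorems~1.4, 1.7 and~1.9]{N2}, written in our normalization.

\begin{theorem}[Negu\c t]\label{thm:negut}
In case \textup{(K)}, the kernel of $T^{\sph}_F\to V_F$ is generated by relations in at most two colors. The image contains every element whose specialization at any two strings $\sigma,\tau$ of different colors, the other variables being free, is divisible by $w_{\sigma\tau}$.
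\end{theorem}

His wheel conditions involve only the factor of $w_{\sigma\tau}$ which vanishes when the two strings have the same center.

\begin{proof}[Proof of Proposition~\ref{prop:string} in case \textup{(K)}]
We may assume that $I=\{i<j\}$, so that $Y\subset V$, and that $m=m_{ij}>0$. Let $\sigma,\tau$ have colors $i,j$ and lengths $r,s$. Put
\[
C_\delta=\{(a,b)\in[1,r]\times[1,s]:a-b=\delta\},\qquad \ell_\delta=1-u^{m-2\delta}x_\tau/x_\sigma .
\]
Then $\fac(\sigma|\tau)=\prod_\delta\ell_\delta^{|C_\delta|}$ and $\fac(\tau|\sigma)=\prod_\delta\ell_\delta^{|C_{\delta-m}|}$.

On the complex span of the rectangle, consider the operator $e:(a,b)\mapsto(a+1,b)-(a,b-1)$. It is the raising operator of an $\mathfrak{sl}_2$-module whose weight spaces are the $\C C_\delta$. So its powers have maximal rank between weight spaces, and
\begin{equation}\label{eq:rank}
\text{the exponent of $\ell_\delta$ in $w_{\sigma\tau}$ is the rank of }e^m:\C C_{\delta-m}\to\C C_\delta .
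\end{equation}

Let $\varphi$ be a restricted functional on $Y_F$. By Corollary~\ref{cor:sep}(2) and Lemma~\ref{lem:c}(3), $c_\varphi$ is a combination of shuffle products of singletons. A term of such a product survives on $\sigma\cup\tau$ only if both strings occur in reverse order. Then the set $U$ of pairs $(a,b)$ for which $q^{a-1}x_\sigma$ precedes $q^{b-1}x_\tau$ spans an $e$-stable subspace. The term is divisible by $\ell_\delta$ to the power $|C_\delta\cap U|+|C_{\delta-m}\setminus U|$, which is at least the rank in \eqref{eq:rank}. So $w_{\sigma\tau}$ divides $\spe_{\{\sigma,\tau\}}(c_\varphi)$.

By Lemma~\ref{lem:c}(2), $\varphi$ sends both sides of \eqref{eq:string} to the Laurent polynomial $\spe_{\{\sigma,\tau\}}(c_\varphi)/w_{\sigma\tau}$. Hence the two sides agree in $(Y/J_\mu)\otimes F$ for all $\mu$. By Lemma~\ref{lem:split}, $Y/J_\mu$ is torsion-free, so they agree in $\widehat Y$.
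\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift} in case \textup{(K)}]
Let $G=\prod_i\mathrm{GL}_{v^i}(\C)\times\C^*$, and let $u$ be the character of the last factor. Consider the representations
\[
\mathfrak a=q^{-1}\bigoplus_i\End(\C^{v^i}),\qquad N=\bigoplus_{i<j,\ m_{ij}>0}u^{m_{ij}}\Hom(\C^{v^j},\C^{v^i}).
\]
Classes in $K^G(\mathfrak a\times N)$ are symmetric Laurent polynomials. Let $\omega_\lambda\in\mathfrak a$ be a nilpotent element of Jordan type $\lambda$, with orbit $O_\lambda$. Restriction of a class to the point $(\omega_\lambda,0)$ is specialization at the strings of $\lambda$. For a representation with weights $\chi$, write $\eu=\prod(1-\chi^{-1})$.

The closure of $O_\lambda$ is resolved by the cotangent bundle of a product of partial flag varieties with block sizes $\lambda'_k$. By the Koszul resolution and the Weyl character formula, the push-forward of the tautological class $\prod_kg_k$ is $(1-q)^{|v|}$ times the element \eqref{eq:column} for $H=\emptyset$. Restricting to $\omega_\lambda$ shows that the normal space to $O_\lambda$ has
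\[
\eu=(1-q)^{|v|}\,\varepsilon_\lambda\prod_\sigma[r(\sigma)]! .
\]
The tautological classes span $K^G(O_\lambda)$, as we saw in \S\ref{subsec:column}. By induction on the orbits, the class of any equivariant coherent sheaf supported over the nilpotent cone lies in $(1-q)^{|v|}\cD$.

Let $\mathcal Z\subset\mathfrak a\times N$ be the closed set of pairs $(\omega,f)$ with $\omega$ nilpotent and $(\ad\omega)^{m_{ij}}f_{ij}=0$. Its part $\mathcal Z_\lambda$ over $O_\lambda$ is a vector bundle, with fiber $N_\lambda\subset N$. On the maps from one string to another, $\ad\omega_\lambda$ is the operator $e$. So \eqref{eq:rank} gives $\eu(N/N_\lambda)=w_\lambda$.

By linearity, we may assume that $\xi$ is the class of an equivariant vector bundle on $O_\lambda$. Pull it back to $\mathcal Z_\lambda$, and extend it to an equivariant coherent sheaf $\mathcal F$ on the closure of $\mathcal Z_\lambda$. Put $c=[\mathcal F]/(1-q)^{|v|}\in\cD$. Restriction to the points $(\omega_\nu,0)$ gives $\spe_\nu(c)=0$ for $\nu>\lambda$, and $\spe_\lambda(c)=\varepsilon_\lambda w_\lambda\xi$.

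For every $\nu$, the derived restriction of $\mathcal F$ to $\{\omega_\nu\}\times N$ is supported on $N_\nu$. Hence $w_\nu$ divides $\spe_\nu(c)$. By Theorem~\ref{thm:negut} and Lemma~\ref{lem:c}(3), $c=c_\varphi$ for a combination $\varphi$ of elementary functionals on $Y_F$. Since $c\in\cD$, Lemma~\ref{lem:c}(1) shows that $\varphi(Y)\subset R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trig}}

\emph{Step 1: over a field $\kk$, the restricted functionals are spanned by the reductions of those in Proposition~\ref{prop:lift}.}
Let $\varphi\ne0$ be restricted. Then $c_\varphi\ne0$ by Lemma~\ref{lem:c}(1). Let $\lambda$ be the largest multipartition with $\spe_\lambda(c_\varphi)\ne0$. By Lemma~\ref{lem:gordon}, this specialization is divisible by $\varepsilon_\lambda$.

Take strings $\sigma,\tau$ of different colors in $\lambda$, and put them first in Lemma~\ref{lem:c}(2). Let $b\in\widehat Y$ be a coefficient of the product of the remaining currents. In the homogeneous series $\varphi(X_\sigma X_\tau b)$, the exponents of $x_\tau$ are bounded below. In $\varphi(X_\tau X_\sigma b)$, those of $x_\sigma$ are bounded below. By \eqref{eq:string},
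\[
\frac{\fac(\tau|\sigma)}{w_{\sigma\tau}}\,\varphi(X_\sigma X_\tau b)
\]
is therefore a Laurent polynomial. The other factors in Lemma~\ref{lem:c}(2) are series in the remaining variables, with coefficients in $\kk[x_\sigma^{\pm1},x_\tau^{\pm1}]$. So $w_{\sigma\tau}$ divides $\spe_\lambda(c_\varphi)$.

The factors $\varepsilon_\lambda$ and $w_{\sigma\tau}$ are products of binomials in different pairs of variables, so they are pairwise coprime. Hence $\spe_\lambda(c_\varphi)\in\varepsilon_\lambda w_\lambda\Lambda_{\lambda,\kk}$. We subtract functionals given by Proposition~\ref{prop:lift}, and use descending induction on $\lambda$.

\smallskip
\emph{Step 2: flatness.}
Localize $R$ at a prime $\mathfrak p$, with residue field $\kk$. By Step 1 and Corollary~\ref{cor:sep}(1), the $R$-valued functionals separate the points of $Y_\kk$. Let $a_1,\dots,a_l$ lift a basis of $\mathfrak p^n/\mathfrak p^{n+1}$, and suppose that $\sum a_ky_k\in\mathfrak p^{n+1}Y$. Applying an $R$-valued functional $\varphi$ gives $\varphi(y_k)\in\mathfrak p$ for all $k$. Hence $y_k\in\mathfrak pY$. Thus
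\[
(\mathfrak p^n/\mathfrak p^{n+1})\otimes_\kk Y_\kk\longrightarrow\mathfrak p^nY/\mathfrak p^{n+1}Y
\]
is bijective for all $n$. Since $Y_v$ is finitely generated over the Noetherian $R$-algebra $\Lambda_v$, the local criterion \cite[Theorem~22.3]{Mat} shows that it is flat over $R$.

\smallskip
\emph{Step 3: injectivity.}
By flatness, it suffices to work over the fraction field. In case (K) we apply Theorem~\ref{thm:negut}, noting that every block is a combination of products of singletons over $F$.

In the other cases, let $\kk$ be a field as in the statement. We claim that every $g\Omega$ lies in $\Upsilon(T^{\sph}_\kk)$; compare \cite{JN2}. For a total order $o$ on the variables, put $F_o=\prod_{a<_ob}\fac^1(z_a|z_b)$. At a point of the torus over $\overline\kk$, draw an arrow $a\to b$ whenever $\fac^1(z_a|z_b)=0$. By assumption this graph has no oriented cycle, so some $F_o$ is nonzero at the point. Hence the $F_o$ generate the unit ideal.

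Write $g$ as the symmetrization of $g'/\delta$, where $\delta$ is the product of the Vandermonde determinants of all colors. Then write $g'=\sum_og_oF_o$. Each $F_o\Omega/\delta$ is a Laurent polynomial multiple of $\prod_{a<_ob}\fac(z_a|z_b)$. This proves the claim.

By Lemma~\ref{lem:c}, each $\varphi_g$ is therefore a combination of elementary functionals over $\kk$. By Step 1, so is every restricted functional. These functionals separate the points of $Y_\kk$ and factor through $V_\kk$. \qed

\begin{corollary}\label{cor:sph}
Suppose that all $[n]$ are inverted. Then $T$ modulo the one-color relations equals $T^{\sph}$ modulo the relations of degree $2e_i$. In case \textup{(U$'$)}, the Serre relations with $r>m_{ij}+1$ are redundant.
\end{corollary}

\begin{proof}
The ordered products $P^*_\alpha$ now form a basis of the one-color algebra. For $a>b$, the product $z^a*z^b$ is a combination of the $z^c*z^d$ with $b\le c\le d\le a$ and $c+d=a+b$. Each use of this relation lowers the sum of the squares of the exponents, or preserves it and removes an inversion. So the relations of degree $2e_i$ reduce every product to ordered ones. This proves the first claim.

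Let $m=m_{ij}$ and $s=1$. In the proof of Lemma~\ref{lem:M}, the target of $\pol$ is zero for $a>m$. So the Serre relations with $r=m+1$ realize every coefficient of the word $(y|x_1,\dots,x_{m+1})$. For $a>m+1$, the product $V_{(m+1)e_i}\otimes V_{(a-m-1)e_i}\to V_{ae_i}$ is surjective. Hence their right multiples can replace the Serre relations with $r=a$ in that proof.
\end{proof}

\section{Passage to the elliptic curve}\label{sec:elliptic}

Let $\G$ be a complex elliptic curve or the additive group. We prove Theorem~\ref{thm:A}, the first half of Theorem~\ref{thm:B}, and Theorem~\ref{thm:C}. All sheaves involved are coherent, so it suffices to check these statements on completed stalks at closed points.

\subsection{The local model}
Fix $b\in B$ and $z\in\G^v$, and put $K=\widehat\cO_{B,b}$. The completed stalk of $T_v$ consists of the families $(f_\pi)$ on the formal neighborhood of $(z,b)$ which are equivariant under the stabilizer of $z$ and have $f_\pi/\fac_\pi$ regular. This stalk, the map $\Upsilon$ and the product depend only on the germs of the divisors of $\fac$.

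Let $\Gamma\subset\G$ be the group generated by $\hbar(b)$, and choose $q_0\in\C^*$ of the same order as $\hbar(b)$. Choose a point $z_C$ in each coset $C\in\G/\Gamma$. Define a finite quiver $Q'$ without edge loops as follows.
\begin{itemize}
\item Its vertices are the pairs $(i,C)$ such that $C$ contains a coordinate of $z$ of color $i$.
\item It has an arrow $h':(i,C)\to(j,C')$ for each $h:i\to j$ in $H$ such that $z_{C'}+t_h(b)=z_C+n\hbar(b)$ for some $n\in\Z$.
\end{itemize}
Identify the formal group of $\G$ with the additive one. We make $K$ an algebra over the ring $R$ of $Q'$, and change coordinates, by
\begin{equation}\label{eq:exp}
q=q_0\,e^{\hbar-\hbar(b)},\qquad t_{h'}=q_0^{\,n}\,e^{t_h-t_h(b)},\qquad z_C+k\hbar(b)+\epsilon\ \longmapsto\ q_0^{\,k}\,e^{\epsilon}.
\end{equation}
This identifies the formal neighborhood of $(z,b)$ with a formal neighborhood in the trigonometric setting for $Q'$ over $K$. It matches the stabilizers, and the germs of the divisors of $\fac$ for every pair of variables.

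\subsection{Proofs of the presentations}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal Y$ be the quotient of $T$ by the one-color and Serre relations. By Lemma~\ref{lem:M}, all relations in the $M_{r,s}$ hold in $\mathcal Y$. Let $Y'$ be the algebra of case (U) for $Q'$.

A word for $Q'$ is a word for $Q$. The defining relations of $Y'$ become one-color relations, or relations in some $M_{r,s}$. So there is a map of completed stalks from $Y'_K$ to $\mathcal Y$, compatible with $\Upsilon$. It is surjective. Indeed, $\fac$ is a unit for variables of one color in different cosets, so a one-color relation cuts any block according to the cosets.

Let $b'$ be a point over $b$ of an admissible $B'$, and put $K'=\widehat\cO_{B',b'}$. Suppose that a cycle of $\overline{Q'}$ lies over a cycle of $\overline Q$ of weight $\rho$. By \eqref{eq:exp}, its weight is $q_0^ne^{\rho-\rho(b)}$, where $\rho(b)=n\hbar(b)$. This equals $1$ in $K'$ only if $\rho$ vanishes identically on $B'$. In the same way, $q$ is not a root of unity in $K'$. By Theorem~\ref{thm:trig}, $Y'_{K'}$ is flat over $K'$ and embeds in the shuffle algebra. Both properties pass to completed stalks.

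Take $B'=B$. Then the surjection above is an isomorphism, $\mathcal Y$ embeds in $\SH$, and $\mathcal Y$ is flat over $B$. For a general admissible $B'$, base change of this isomorphism to $K'$ gives the same conclusions.
\end{proof}

\begin{proof}[Proof of the presentation in Theorem~\ref{thm:B}]
If $\hbar(b)$ is zero or of infinite order, then all $[n]$ are invertible in $K$. The completed stalks of $T^{\sph}$ for $Q$ and for $Q'$ coincide. By case (U$'$) and Corollary~\ref{cor:sph}, the algebra for $Q'$ is generated by singletons, with relations in the degrees $2e_{i'}$ and $re_{i'}+e_{j'}$, $r\le m_{i'j'}+1$.

These degrees lie over the degrees $2e_i$ and $re_i+e_j$, $r\le m_{ij}+1$. In the latter degrees, Lemma~\ref{lem:M} reduces all relations to Serre relations. This proves the claim over $B$. It passes to $B'$, since by Theorem~\ref{thm:A} the algebra over $B'$ is the pull-back of the algebra over $B$.
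\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $b\in L$, let $\Gamma$ be generated by $t(b)$. Choose $u_0\in\C^*$ of the same order, and use \eqref{eq:exp} with $t,u$ in place of $\hbar,q$. The local model is now case (K) for a disjoint union of full subquivers of $Q$. The ring $\widehat\cO_{L,b}$ is flat over $\C[u^{\pm1}]$, so the injectivity in Theorem~\ref{thm:trig} survives this base change.

A relation in two colors of $Q'$ involves at most two colors of $Q$. The argument for Theorem~\ref{thm:A} therefore applies. The statement for $\SH^{\sph}$ follows from the first part of Corollary~\ref{cor:sph}.
\end{proof}

\section{Sharpness and the Yangian}

\subsection{Necessity of the hypotheses}
The next proposition completes the proof of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item If $\hbar(b)$ has finite order $n\ge2$, then $\SH^{\sph}\ne\SH^{\dv}$ over $b$.
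\item Let $1\le r\le m_{ij}+1$. Over $0\in B$, some relation of degree $re_i+e_j$ does not follow from relations of other degrees.
\item In type $A_3$, over a point $t_0\in L$ of order four, the relations in $T^{\sph}$ are not generated by those in at most two colors.
\end{enumerate}
\end{prop}

\begin{proof}
(1) At the point $(x,x+\hbar,\dots,x+(n-1)\hbar)$, the function $\fac_\pi$ vanishes for every word $\pi$ of singletons. So all sections of $\SH^{\sph}_{ne_i}$ vanish there.

(2) Put $m=m_{ij}$, and work at the point where all variables are $0$. Given a relation of degree $re_i+e_j$, merge adjacent blocks of color $i$. Take the coefficient $f_\pi/\fac_\pi$ of $\pi=(y|x_1,\dots,x_r)$, and restrict it to $b=0$, $y=0$. By Lemma~\ref{lem:M}, it is a combination of the functions
\[
\det\big(x_a^m\,g_k(x_a)\big)\Big/\prod_{a<a'}(x_a-x_{a'}),\qquad g_1=1,\quad x^mg_k\text{ regular}.
\]
They vanish to order at least $m-r+1$. Equality holds when $g_k=x^{k-2-m}$ for $k\ge2$.

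One-color relations and proper left multiples contribute nothing to this coefficient. Right multiplication does not lower the order of vanishing, since $\hbar=0$. So relations with smaller $r$ contribute only terms of order at least $m-r+2$.

(3) Take $x,x'$ of the middle color near $0$ and $2t_0$, and $y,y'$ of the two outer colors near $-t_0$ and $t_0$. The factors $\fac$ which vanish at this point are, up to units,
\[
\alpha_1=\fac(x|y),\qquad\alpha_2=\fac(y|x'),\qquad\beta_1=\fac(x'|y'),\qquad\beta_2=\fac(y'|x),
\]
together with $\fac(x'|x)=\alpha_1+\alpha_2$ and $\fac(x|x')=\beta_1+\beta_2$. Here the $\alpha_k$ and $\beta_k$ are linear in additive formal coordinates. The four words
\[
(x|y'|x'|y),\qquad(y|x|y'|x'),\qquad(x'|y|x|y'),\qquad(y'|x'|y|x)
\]
have the factors $(\beta_1+\beta_2)\alpha_1$, $(\beta_1+\beta_2)\alpha_2$, $(\alpha_1+\alpha_2)\beta_1$ and $(\alpha_1+\alpha_2)\beta_2$. The factors of all other words vanish to order at least three. The sum of the first two factors equals the sum of the last two. This is a relation with unit coefficients.

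A multiple of a two-color relation by fixed words is supported on words with a common first letter or a common last letter. So it involves at most one of the four words. Comparing orders of vanishing shows that the coefficient of this word is not a unit. Hence our relation is not a sum of such multiples.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}\label{subsec:yangian}
Let $(c_{ij})$ be the Cartan matrix. The $\C[\hbar]$-algebra $\mathbf Y^+_\hbar(\mathfrak g)$ has generators $x_{i,a}$, for $i\in I$ and $a\ge0$, and relations
\begin{gather*}
[x_{i,a+1},x_{j,b}]-[x_{i,a},x_{j,b+1}]=\tfrac{c_{ij}\hbar}2\,(x_{i,a}x_{j,b}+x_{j,b}x_{i,a}),\\
[x_{i,a},x_{j,b}]=0\quad\text{if }c_{ij}=0,\\
[x_{i,a},[x_{i,a'},x_{j,b}]]+[x_{i,a'},[x_{i,a},x_{j,b}]]=0\quad\text{if }c_{ij}=-1.
\end{gather*}
Take the additive group and the admissible line $L$. Choose $\fac(x|y)=(x-y+\hbar)/(x-y)$ for equal colors. For an arrow $i\to j$ of $H$, choose $\fac(x|y)=x-y-\hbar/2$ and $\fac(y|x)=x-y+\hbar/2$. The global sections of $T^{\sph}$ form the free algebra on the $x_{i,a}$. The additive group has no torsion, so Theorem~\ref{thm:B} applies on all of $L$. It remains to identify the relations it lists.

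In degree $2e_i$, the relations have coefficients $(x_1-x_2-\hbar)f$ with $f$ symmetric. In degree $e_i+e_j$, they have coefficients $f\fac(y|x)$ on $(x|y)$ and $-f\fac(x|y)$ on $(y|x)$. These are the quadratic relations above.

In degree $2e_i+e_j$ with $c_{ij}=-1$, take $g_2(x)=1/(x-y-\hbar/2)$ in \eqref{eq:serre}. The coefficient of $(S|y|S^c)$ is then $(-1)^{|S|}f$, where $f$ is any polynomial symmetric in $x_1,x_2$. Since every coefficient of $(y|x_1,x_2)$ occurs, the proof of Lemma~\ref{lem:M} shows that no other choice of $g_2$ is needed. We have $\fac(x_1|x_2)+\fac(x_2|x_1)=2$, so a block of size two is half the product of singletons with the same coefficient. We obtain the cubic relation above.

Thus $\mathbf Y^+_\hbar(\mathfrak g)\cong\SH^{\sph}$. It is torsion-free over $\C[\hbar]$, and nonnegatively graded with $\deg\hbar=1$ and $\deg x_{i,a}=a$. Hence it is free. \qed

\end{document}
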